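\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\def\PG{\mathrm{PG}} \def\AG{\mathrm{AG}}
\def\Aut{\mathrm{Aut}} \def\GL{\mathrm{GL}} \def\PGL{\mathrm{PGL}}
\def\GammaL{\Gamma\mathrm{L}}
\def\PGammaL{\mathrm{P}\Gamma\mathrm{L}}
\def\K{\mathcal{K}} \def\S{\mathcal{S}} \def\FF{\mathcal{F}}
\def\F{\mathbb{F}}

\title{Isomorphisms of linear representations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be a point set in a hyperplane of $\PG(n+1,q^t)$ whose closure is a
subgeometry $\PG(n,q)$. De Winter, Rottey and Van de Voorde showed that, with
two necessary restrictions when $t=1$, every isomorphism between linear
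representations $T_n^*(\K)$ and $T_n^*(\K')$ comes from a collineation of
$\PG(t(n+1),q)$. We give a short, self-contained proof of this theorem.

We first show that an isomorphism preserves parallelograms whose sides have
directions in $\K$. A frame in $\K$ then makes it additive up to a translation,
and the coordinates of the points of $\K$ make it semilinear over $\F_q$. The
resulting formula also gives the reduction to the closure of $\K$, the
automorphism group of the linear representation of a subgeometry, and the index
of its geometric subgroup.
\end{abstract}
{\bf Keywords:} Linear representation, subgeometry, semilinear map, field reduction

\noindent
{\bf MSC:} 51E20

\section{Introduction}

A geometry built inside a projective space inherits symmetries from that space,
but it may have others as well. This raises a general question.

\begin{itemize}
\item[(Q)] To what extent do collineations account for the isomorphisms between
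two embedded geometries?
\end{itemize}

We are concerned with (Q) for the following family, which goes back to the
generalised quadrangles that Ahrens and Szekeres \cite{AS} and Hall \cite{Hall}
obtained from hyperovals.

\begin{definition}
Fix a hyperplane $H_\infty$ of $\PG(n+1,q^t)$ and a set $\K$ of points of
$H_\infty$. The {\em linear representation} $T_n^*(\K)$ has
\begin{itemize}
\item as points, those of the affine space $\PG(n+1,q^t)\setminus H_\infty$;
\item as lines, the affine lines whose point at infinity belongs to $\K$.
\end{itemize}
\end{definition}

Cara, Rottey and Van de Voorde \cite{CRV} proved, under mild restrictions, that
all isomorphisms come from collineations of $\PG(n+1,q^t)$ if no proper
subgeometry of $H_\infty$ contains $\K$. De Winter, Rottey and Van de Voorde
\cite{DRV} treated sets that generate a subgeometry $\S\cong\PG(n,q)$. Their
concluding theorem \cite[Theorem 5.5]{DRV} says that every isomorphism from
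$T_n^*(\K)$ to $T_n^*(\K')$ becomes a collineation once $\AG(n+1,q^t)$ is
regarded as $\AG(t(n+1),q)$. This is the theorem we reprove
(Theorem~\ref{main}).

The proof in \cite{DRV} passes from $\K$ to $\S$ by means of the rigid subspaces
of \cite{CRV}. It then determines the automorphisms of an auxiliary geometry
$X(n,t,q)$ by induction on dimension, identifies this geometry with
$T_n^*(\S)$, and compares group orders using the stabiliser of a Segre variety.
The point graph of $X(n,t,q)$ is the bilinear forms graph, so the induction
could be replaced by the theorems of Hua \cite{Hua} or Deng and Li \cite{DL}
(see \cite[Theorem 1.2]{LW}). The reduction from $\K$ to $\S$ would still be
needed. We use none of these steps, and work with $\K$ itself throughout.

The ideas we combine have precedents. The alternative between a plane and a
hyperbolic quadric behind Lemma~\ref{grid}, and the role of Property ($*$) in
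it, are from \cite[Lemma 3.2]{CRV}; see also \cite[Section 2.3]{AAS}. Over the
reals, Artstein-Avidan and Slomka \cite[Theorem 1.1]{AAS} show that a map
preserving lines and their parallelism in the directions of a frame is, in
suitable affine coordinates, one additive function applied to each coordinate.
Our last step adapts the usual ending of the proof of the fundamental theorem of
projective geometry. The simplification comes from proving additivity first,
after which the field $\F_q$ can be read off from the coordinates of the points
of $\K$.

In Section~\ref{iso} we carry this out and obtain a formula for every
isomorphism (Theorem~\ref{formula}). Only elementary linear algebra is used.

In Section~\ref{matrices} we specialise the formula to $\K=\S$, which gives the
automorphism groups of $T_n^*(\S)$ and $X(n,t,q)$.

In Section~\ref{reduction} we translate the formula into the language of field
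reduction and end with the main theorem, whose proof does not depend on
Section~\ref{matrices}.

\section{Linear representations and their isomorphisms}\label{iso}

Let $n,t\geq1$. We identify the affine points with the column vectors of
$V=\F_{q^t}^{\,n+1}$, and the points of $H_\infty$ with the one-dimensional
subspaces of $V$. The lines of $T_n^*(\K)$ are then the cosets $x+P$ with
$P\in\K$, and we call $P$ the {\em direction} of $x+P$. An isomorphism from
$T_n^*(\K)$ to $T_n^*(\K')$ is a permutation of $V$ carrying the line set of the
first geometry onto that of the second.

A {\em frame} of $H_\infty$ consists of $n+2$ points, any $n+1$ of which span
$H_\infty$. A {\em subgeometry} consists of the points whose coordinates with
respect to some frame can be taken in a given subfield. The next two notions are
those of \cite{CRV,DRV}.

\begin{definition}
If $\K$ contains a frame, its {\em closure} $\overline{\K}$ is the smallest
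subgeometry containing it.
\end{definition}

\begin{definition}
The set $\K$ has {\em Property} ($*$) if none of its plane sections is the union
of two lines, or such a union with the common point removed.
\end{definition}

In this section $\alpha$ is an isomorphism from $T_n^*(\K)$ to $T_n^*(\K')$. We
assume nothing about $\K'$, and the following about $\K$.
\begin{itemize}
\item[(H)] The closure of $\K$ is a subgeometry $\S\cong\PG(n,q)$ of
$H_\infty\cong\PG(n,q^t)$. If $t=1$, then $q>2$ and $\K$ has Property ($*$).
\end{itemize}

\begin{remark}
The two restrictions for $t=1$ are those of \cite[Result 2.1]{DRV}, and neither
can be dropped \cite{CRV}. If $q^t=2$ and $\K=H_\infty$, every permutation of
$V$ is an automorphism. If $n=2$ and $\K$ is the union of the lines $X_0=0$ and
$X_1=0$, then $(x_0,x_1,x_2)\mapsto(x_0,x_1,x_2+x_0x_1)$ is an automorphism.
\end{remark}

We begin with the only geometric step of the proof.

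\begin{lemma}\label{grid}
Let $\Pi$ be the affine plane spanned by two intersecting lines of
$T_n^*(\K')$. Then $\alpha^{-1}$ maps the two parallel classes of $\Pi$
containing these lines onto two parallel classes of an affine plane.
\end{lemma}

\begin{proof}
Put $N=q^t$, and let $L_1,\dots,L_N$ and $M_1,\dots,M_N$ be the preimages of the
two classes. Each family partitions $G=\alpha^{-1}(\Pi)$ into lines of
$T_n^*(\K)$, and every $L_i$ meets every $M_j$. If two lines of one family are
coplanar, their plane contains the whole other family, and hence $G$. Disjoint
lines of an affine plane are parallel, so in this case we are done.

Suppose then that the lines of each family are pairwise skew. The $3$-space
$\Sigma$ spanned by $L_1$ and $L_2$ contains every $M_j$, and hence $G$. Let
$\Lambda$ be the plane through $L_1$ parallel to $L_2$. Each $M_j$ has a point
on $L_2$, outside $\Lambda$, so it meets $\Lambda$ only in its point on $L_1$.
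Thus $G\cap\Lambda=L_1$, and $L_2,\dots,L_N$ are all parallel to $\Lambda$. The
directions of the $L_i$ are therefore $N$ distinct points of $\K$ on the line
$\ell$ at infinity of $\Lambda$. For $t\geq2$ this is impossible, because $\ell$
contains at most $q+1<q^t$ points of $\S$.

Now let $t=1$. No $M_j$ has its direction on $\ell$, since $M_j$ meets $\Lambda$
in a single point. By symmetry, the directions of the $M_j$ are $q$ points of a
line $m$ containing no direction of an $L_i$. So $\ell$ and $m$ are distinct
lines of the plane at infinity of $\Sigma$, and $\K$ contains all their points
except possibly $\ell\cap m$. By Property ($*$), this plane contains a point
$R\in\K$ outside $\ell\cup m$. As $R\notin\ell$, the plane
$\langle L_1,R\rangle$ meets $L_2$ in an affine point, so some line $Z$ with
direction $R$ meets both $L_1$ and $L_2$. The line $\alpha(Z)$ joins a point of
$\alpha(L_1)$ to a point of $\alpha(L_2)$. It therefore lies in $\Pi$ and also
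meets $\alpha(L_3)$, which exists since $q>2$. Hence $Z$ meets $L_3$. The line
$M_j$ through $Z\cap L_1$ differs from $Z$, because $R\notin m$. The plane
$\langle Z,M_j\rangle$ then contains two points of each of the skew lines $L_2$
and $L_3$, a contradiction.
\end{proof}

\begin{lemma}\label{additive}
If $\alpha(0)=0$, then $\alpha$ is additive.
\end{lemma}

\begin{proof}
Let $P,Q\in\K$ be distinct and let $x\in V$. Apply Lemma~\ref{grid} to the lines
$\alpha(x+P)$ and $\alpha(x+Q)$. The two classes it provides contain $x+P$ and
$x+Q$, so they consist of the lines with directions $P$ and $Q$ in the plane
$x+P+Q$. Consequently $\alpha$ maps each parallelogram formed by these lines to
a parallelogram:
\[
\alpha(x+v+u)-\alpha(x+v)=\alpha(x+u)-\alpha(x)\qquad(u\in P,\ v\in Q).
\]
Fix $P$ and $u\in P$. The identity says that the function
$x\mapsto\alpha(x+u)-\alpha(x)$ is invariant under translation by the vectors of
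every $Q\in\K\setminus\{P\}$. Since $\K$ contains a frame, these vectors
generate the additive group of $V$. So the function is constant, and
$\alpha(x+u)=\alpha(x)+\alpha(u)$ for all $x$. As $P$ ranges over $\K$, the
vectors $u$ also generate $V$, and the lemma follows.
\end{proof}

From now on, we choose coordinates in which $\K$ contains the standard frame
$\langle e_0\rangle,\dots,\langle e_n\rangle,\langle e\rangle$, where
$e=e_0+\dots+e_n$. Since $\PGL(n+1,q)$ is transitive on the ordered frames of
$\PG(n,q)$, the set $\S$ then consists of the points $\langle v\rangle$ with
$0\neq v\in\F_q^{n+1}$.

We write $\GammaL(t,q)$ for the group of additive bijections $f$ of $\F_{q^t}$
for which there is a $\sigma\in\Aut(\F_q)$ with $f(\lambda c)=f(\lambda)c^\sigma$
for all $\lambda\in\F_{q^t}$ and $c\in\F_q$. For $x\in V$, the vector $f(x)$ is
obtained by applying $f$ to each coordinate.

\begin{theorem}\label{formula}
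Under hypothesis {\rm(H)}, there are $B\in\GL(n+1,q^t)$, $f\in\GammaL(t,q)$ and
$a\in V$ such that
\begin{equation}\label{form}
\alpha(x)=Bf(x)+a\qquad\text{for all }x\in V.
\end{equation}
In particular, $x\mapsto\alpha(x)-\alpha(0)$ is semilinear over $\F_q$.
\end{theorem}

\begin{proof}
Translations are automorphisms of $T_n^*(\K')$, so we may assume that
$\alpha(0)=0$. Then $\alpha$ is additive, and it maps each
$\langle v\rangle\in\K$ onto the line $\langle\alpha(v)\rangle$. In particular,
$\alpha(e_0),\dots,\alpha(e_n)$ span $V$. Let $B$ be the invertible matrix with
these columns and put $\beta=B^{-1}\alpha$. The additive bijection $\beta$ fixes
$e_0,\dots,e_n$ and $e$, and maps each $\langle v\rangle\in\K$ onto
$\langle\beta(v)\rangle$. Hence $\beta(\lambda e_i)=f_i(\lambda)e_i$ for
additive bijections $f_i$ of $\F_{q^t}$ with $f_i(1)=1$. Since
$\beta(\lambda e)\in\langle e\rangle$, all $f_i$ are equal, say to $f$. Thus
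$\beta(x)=f(x)$.

Let $\langle v\rangle\in\K$, with $v$ scaled so that one of its coordinates is
$1$. The vector $f(\lambda v)$ is a multiple of $f(v)$, and that coordinate
shows that the factor is $f(\lambda)$. So every coordinate of $v$ lies in
\[
E=\{c\in\F_{q^t}\mid f(\lambda c)=f(\lambda)f(c)\text{ for all }\lambda\in\F_{q^t}\}.
\]
This set contains $1$ and is closed under addition. It is closed under
multiplication as well, since for $c,d\in E$ we have
$f(\lambda cd)=f(\lambda)f(c)f(d)=f(\lambda)f(cd)$. Being finite, $E$ is a
subfield. The subgeometry of points with coordinates in $E$ contains $\K$, and
hence $\S$, so $\F_q\subseteq E$. The restriction $\sigma$ of $f$ to $\F_q$ is
therefore a field embedding. Its image is the unique subfield of order $q$, so
$\sigma\in\Aut(\F_q)$ and $f\in\GammaL(t,q)$.
\end{proof}

The reduction to the closure \cite[Theorem 2.5]{DRV} now comes as a consequence.

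\begin{corollary}\label{closure}
There is a collineation $\varphi$ of $H_\infty$ such that $\alpha$ maps the
lines with direction $P$ onto those with direction $\varphi(P)$, for every
$P\in\S$. In particular, $\varphi(\K)=\K'$, and $\alpha$ is an isomorphism from
$T_n^*(\overline{\K})$ to $T_n^*(\overline{\K'})$.
\end{corollary}

\begin{proof}
Any map of the form \eqref{form} satisfies
\begin{equation}\label{lines}
\alpha(x+\lambda v)=\alpha(x)+f(\lambda)Bv^\sigma
\qquad(x\in V,\ \lambda\in\F_{q^t},\ v\in\F_q^{n+1}).
\end{equation}
Extend $\sigma$ to an automorphism of $\F_{q^t}$ and put
$\varphi(\langle v\rangle)=\langle Bv^\sigma\rangle$. This proves the first
claim, and with it $\varphi(\K)=\K'$. Collineations preserve frames and
subgeometries, so $\varphi(\S)=\overline{\K'}$.
\end{proof}

\section{The automorphism groups of $T_n^*(\S)$ and $X(n,t,q)$}\label{matrices}

Whenever we take $\K=\S$, we assume $q^t>2$, so that (H) holds.

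\begin{lemma}\label{aut}
The automorphisms of $T_n^*(\S)$ are exactly the maps $x\mapsto Bf(x)+a$ with
$B\in\GL(n+1,q)$, $f\in\GammaL(t,q)$ and $a\in V$. The triples giving the same
map as $(B,f,a)$ are the $(cB,c^{-1}f,a)$ with $c\in\F_q^*$.
\end{lemma}

\begin{proof}
These maps are automorphisms by \eqref{lines}. Conversely, write an automorphism
in the form \eqref{form}. By \eqref{lines}, $B$ maps the standard frame to a
frame of $\S$. Some $B_0\in\GL(n+1,q)$ acts on the standard frame in the same
way, so $B=\mu B_0$ with $\mu\in\F_{q^t}^*$. Now replace $(B,f)$ by
$(B_0,\mu f)$.

If $(B,f,a)$ and $(B_1,f_1,a_1)$ give the same map, then $a=a_1$, and evaluating
at the vectors $\lambda e_i$ gives $f(\lambda)B=f_1(\lambda)B_1$ for all
$\lambda$. As $B$ and $B_1$ have entries in $\F_q$, this means that $B_1=cB$ and
$f_1=c^{-1}f$ for some $c\in\F_q^*$. The converse is clear.
\end{proof}

\begin{definition}
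Fix an $n$-space $\pi$ of $\PG(n+t,q)$. The points of $X(n,t,q)$ are the
$(t-1)$-spaces disjoint from $\pi$, its lines are the $t$-spaces having a single
point in $\pi$, and incidence is containment.
\end{definition}

We recover \cite[Lemma 3.1 and Theorem 4.1]{DRV} by means of the matrix
coordinates of \cite[Section 4]{DRV}.

\begin{theorem}\label{X}
We have $X(n,t,q)\cong T_n^*(\S)$, and the action of $\PGammaL(n+t+1,q)_\pi$ on
$X(n,t,q)$ is faithful and induces all its automorphisms.
\end{theorem}

\begin{proof}
Write the elements of $\F_{q^t}$ as rows of length $t$ over $\F_q$. Then $V$
becomes the space of $(n+1)\times t$ matrices over $\F_q$. For
$0\neq v\in\F_q^{n+1}$, the line through $Y$ with direction $\langle v\rangle$
consists of the matrices $Y'$ such that all columns of $Y'-Y$ are multiples of
$v$. The automorphisms of Lemma~\ref{aut} become
\begin{equation}\label{mat}
Y\mapsto BY^\sigma C+A,
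\end{equation}
with $B\in\GL(n+1,q)$, $C\in\GL(t,q)$, $\sigma\in\Aut(\F_q)$ and $A\in V$.

Let $\PG(n+t,q)$ have underlying space $\F_q^t\oplus\F_q^{n+1}$, with $\pi$
given by the second summand. The points of $X(n,t,q)$ are the graphs
$U_Y=\{(y,Yy)\mid y\in\F_q^t\}$, and its lines are the spaces
$U_Y\oplus\langle(0,v)\rangle$. Such a line contains $U_{Y'}$ exactly when all
columns of $Y'-Y$ are multiples of $v$. So $Y\mapsto U_Y$ is an isomorphism.

The semilinear bijections stabilising $\pi$ are the maps
\[
(y,z)\mapsto(C^{-1}y^\sigma,\ AC^{-1}y^\sigma+Bz^\sigma),
\]
and this map acts on the graphs $U_Y$ as \eqref{mat}. By Lemma~\ref{aut}, the
action is trivial only if $A=0$, $\sigma=1$, $B=cI$ and $C^{-1}=cI$ for some
$c\in\F_q^*$, that is, only if the map is a scalar.
\end{proof}

\section{The linear representation after field reduction}\label{reduction}

Regarded over $\F_q$, the space $V$ is the affine part of $\PG(t(n+1),q)$ with
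respect to a hyperplane $J_\infty$; this is the representation of Barlotti and
Cofman \cite{BC}. A point $P$ of $H_\infty$ is a $t$-dimensional $\F_q$-subspace
of $V$, and so defines a $(t-1)$-space $\FF(P)$ of $J_\infty$. Put
$\FF(\K)=\{\FF(P)\mid P\in\K\}$. The group $\PGammaL(t(n+1)+1,q)_{J_\infty}$
acts faithfully on $V$ as the group of maps $x\mapsto g(x)+a$, where $g$ is an
$\F_q$-semilinear bijection. Such a map acts on $J_\infty$ as $g$ does.

The next two statements are Theorems 5.3 and 5.4 of \cite{DRV}.

\begin{theorem}
If $q^t>2$, then
\[
\Aut(T_n^*(\S))\cong\PGammaL(n+t+1,q)_\pi\cong\PGammaL(t(n+1)+1,q)_{\FF(\S)}.
\]
\end{theorem}

\begin{proof}
The first isomorphism is Theorem~\ref{X}. A collineation stabilising $\FF(\S)$
stabilises its span $J_\infty$. So the last group consists of the maps
$x\mapsto g(x)+a$ with $g$ an $\F_q$-semilinear bijection permuting the
subspaces $P\in\S$. These are automorphisms of $T_n^*(\S)$, and by
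Theorem~\ref{formula} there are no others.
\end{proof}

An automorphism is called {\em geometric} if a collineation of $\PG(n+1,q^t)$
induces it.

\begin{theorem}
If $q^t>2$, the geometric automorphisms form a subgroup of index
$\frac1t\,q^{t(t-1)/2}\prod_{i=1}^{t-1}(q^i-1)$ in $\Aut(T_n^*(\S))$.
\end{theorem}

\begin{proof}
The map $x\mapsto Bf(x)+a$ is geometric exactly when $f$ is semilinear over
$\F_{q^t}$, that is, when $f$ lies in the subgroup $\GammaL(1,q^t)$ of
$\GammaL(t,q)$. Each automorphism comes from $q-1$ triples by Lemma~\ref{aut},
so the index is
\[
\frac{|\GammaL(t,q)|}{|\GammaL(1,q^t)|}=\frac{|\GL(t,q)|}{t(q^t-1)}
=\frac1t\,q^{t(t-1)/2}\prod_{i=1}^{t-1}(q^i-1).\qedhere
\]
\end{proof}

We close with the main theorem, \cite[Theorem 5.5]{DRV}.

\begin{theorem}\label{main}
Let $\K,\K'\subseteq H_\infty\cong\PG(n,q^t)$, where $\K$ has a subgeometry
$\PG(n,q)$ as its closure. If $t=1$, assume that $q>2$ and that $\K$ has
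Property $(*)$. Then every isomorphism $\alpha$ from $T_n^*(\K)$ to
$T_n^*(\K')$ is the restriction to $V$ of an element of
$\PGammaL(t(n+1)+1,q)_{J_\infty}$ that takes $\FF(\K)$ onto $\FF(\K')$.
\end{theorem}

\begin{proof}
By Theorem~\ref{formula}, $g=\alpha-\alpha(0)$ is an $\F_q$-semilinear bijection
of $V$, so $\alpha$ extends to a collineation stabilising $J_\infty$. The map
$g$ carries the lines of $T_n^*(\K)$ through $0$ onto those of $T_n^*(\K')$.
These lines are the subspaces $P\in\K$ and $P'\in\K'$ respectively, so the
collineation takes $\FF(\K)$ onto $\FF(\K')$.
\end{proof}

\end{document}
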